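# Divisors computing large minimal log discrepancies are weighted blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum proved that every divisor computing a minimal log discrepancy at a point of a smooth surface also computes a log canonical threshold. We prove a sharp version of this theorem in every dimension. On a smooth $n$-fold, every divisor computing a minimal log discrepancy greater than $n-2$ is obtained by a weighted blow-up with weights $(1,\dots,1,p,q)$, and so it computes a log canonical threshold. For each $n\ge3$, both conclusions fail at the value $n-2$. We also obtain the ACC and Nakamura's boundedness conjecture for values at least $n-2$, and we answer Blum's question on finite generation in the negative.

## 1. Introduction

We work over $\mathbf C$. Let $x\in X$ be a closed point of a smooth $n$-fold, with ideal $\mathfrak m$. An *$\mathbf R$-ideal* is a formal product $\mathfrak a=\prod_j\mathfrak a_j^{\lambda_j}$ of finitely many nonzero ideals with positive real exponents. For a prime divisor $E$ over $X$, put
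$$A_X(E)=k_E+1,\qquad a_E(\mathfrak a)=A_X(E)-\operatorname{ord}_E\mathfrak a ,$$
where $k_E$ is the discrepancy of $E$. The minimal log discrepancy $\operatorname{mld}(\mathfrak a)=\operatorname{mld}_x(X,\mathfrak a)$ is the infimum of $a_E(\mathfrak a)$ over all $E$ with centre $x$. When it is nonnegative, $\mathcal C(\mathfrak a)$ denotes the nonempty set of divisors attaining it.

We say that $E$ *computes an lct* if $\operatorname{lct}(\mathfrak b)=A_X(E)/\operatorname{ord}_E\mathfrak b$ for some nonzero proper ideal $\mathfrak b$. We say that $E$ is a *weighted blow-up with weights* $(w_1,\dots,w_n)$ if $\operatorname{ord}_E$ is the monomial valuation with these weights in some regular system of parameters of $\mathcal O_{X,x}$. Finally, put $I_m(E)=\{f:\operatorname{ord}_Ef\ge m\}$.

### Previous results

* For $n=2$, Blum [Bl, Theorem 1.2] proved that every $E\in\mathcal C(\mathfrak a)$ computes an lct, and Kawakita [K17, Theorem 1] proved that every such $E$ is a weighted blow-up.
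* Liu and Xie [LX] determined when Blum's theorem holds on singular surfaces. They also record an example, due to Zhuang, of a singular threefold whose mld is computed by no Kollár component.
* For $n=3$ and $\operatorname{mld}(\mathfrak a)\ge1$, *some* member of $\mathcal C(\mathfrak a)$ is a weighted blow-up. This follows quickly from Kawakita's classification of divisorial contractions [K01]. See also Ishii [Is], who shows that two weighted blow-ups suffice to reach some member of $\mathcal C(\mathfrak a)$ for "general" $\mathfrak a$.
* Kawakita [K23] proved the ACC for mlds and Nakamura's boundedness conjecture on smooth threefolds.
* In any dimension, the ordinary blow-up computes the mld if $\operatorname{ord}_x\mathfrak a\le1$, and it is the only such divisor if $\operatorname{ord}_x\mathfrak a<1$ [K17, Proposition 6]. This covers the values $\operatorname{mld}(\mathfrak a)\ge n-1$.

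Blum [Bl, Question 5.2] asked whether, in arbitrary dimension, a divisor computing an mld must compute an lct. He also asked whether $\bigoplus_{m\ge0}I_m(E)$ must at least be finitely generated.

### New results

**Theorem A.** *Let $n\ge2$ and suppose that $\operatorname{mld}_x(X,\mathfrak a)>n-2$. Then every $E\in\mathcal C(\mathfrak a)$ is a weighted blow-up with weights $(1,\dots,1,p,q)$, where $\gcd(p,q)=1$. In particular, $E$ is the unique divisor computing the lct of some $\mathfrak m$-primary ideal.*

*Conversely, every such weighted blow-up computes an mld greater than $n-2$.*

For $n=2$ this is the theorem of Blum and Kawakita for positive mld; Blum's statement is immediate when the mld is zero. The new content is the case $n\ge3$.

**Theorem B.** *Consider pairs on smooth $n$-folds with $n\ge3$ and $\operatorname{mld}(\mathfrak a)\ge n-2$.*

1. *Every member of $\mathcal C(\mathfrak a)$ with the smallest value of $A_X$ is a weighted blow-up with weights $(1,\dots,1,p,q)$.*
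2. *Suppose that the exponents lie in a fixed set $\Lambda$ satisfying the descending chain condition. Then $p+q$ in (1) is bounded in terms of $\Lambda$ alone. The set of numbers $\operatorname{mld}(\mathfrak a)-n$ satisfies the ascending chain condition, even when $n$ varies.*
3. *For every $E\in\mathcal C(\mathfrak a)$, the algebra $\bigoplus_{m\ge0} I_m(E)$ is finitely generated.*

The bounds in Theorems A and B(1) are optimal in every dimension $n\ge3$.

**Theorem C.** *For each $n\ge3$ there is a divisor $E$ over $0\in\mathbf A^n$ which computes no lct, but computes an mld equal to $n-2$. For every $a\in(n-2-\frac3{13},\,n-2)$, there is a pair with mld equal to $a$ for which $E$ is the only computing divisor.*

This differs from [K17, Example 2], where the lct is required to be taken with respect to the given pair.

**Theorem D.** *For each $n\ge10$ there is a pair $(\mathbf A^n,\mathfrak b^\lambda)$ with positive mld at $0$, computed by exactly one divisor $E$, such that $\bigoplus_{m\ge0} I_m(E)$ is not finitely generated.*

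Finite generation always holds on smooth threefolds (Remark 6.1). We do not settle it for $4\le n\le9$.

To prove Theorem A, we perturb the pair so that its restriction to a general threefold section has only one computing divisor. We then lift the weighted blow-up structure from that section, using the extended Rees algebra of $\operatorname{ord}_E$. Lifting weighted blow-ups from hyperplane sections is an idea used for extremal contractions by Andreatta and Tasin [AT].

## 2. Preliminaries

A *divisorial valuation* means $v=c\operatorname{ord}_E$ with $c\in\mathbf Z_{>0}$. We extend $A_X$ and $a_v$ by homogeneity, and set $A_X=0$ on the trivial valuation. An $\mathbf R$-ideal is *$\mathfrak m$-primary* if all its factors are; the empty product is allowed. We use freely that the lc places of a reduced simple normal crossing (snc) pair are exactly its monomial divisorial valuations.

### Results used

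In (F1) and (F2), a divisorial contraction is a $K$-negative extremal divisorial contraction between $\mathbf Q$-factorial terminal threefolds.

**(F1)** [K01] A divisorial contraction to a smooth point is a weighted blow-up with weights $(1,p,q)$, where $\gcd(p,q)=1$.

**(F2)** [Km] Suppose that the centre of a divisorial contraction contains a terminal quotient point $P$ of index $q\ge2$. Then the centre is $P$, and the exceptional divisor has log discrepancy $1+1/q$.

**(F3)** [EMY] Let $H\ni x$ be a smooth divisor on the smooth variety $X$, and suppose that no factor of $\mathfrak a$ vanishes on $H$. Then $\operatorname{mld}_x(X,\mathcal O_X(-H)\mathfrak a)=\operatorname{mld}_x(H,\mathfrak a|_H)$.

**(F4)** ([BCHM]; see [Bl, Proposition 4.1]) If $(X,\mathfrak a)$ is klt and $a_E(\mathfrak a)<1$, then $\bigoplus_{m\ge0} I_m(E)$ is finitely generated.

**(F5)** ([KM, 2.37, 5.22], [Ko, 4.16]) Let $(Z,D_1+\dots+D_r)$ be a pair, with the $D_i$ distinct prime divisors. Suppose that it is snc outside a closed subset, and that every divisor centred in this subset has positive log discrepancy. Then the pair is dlt and $Z$ is Cohen–Macaulay. Every irreducible component of $D_1\cap\dots\cap D_r$ is a normal lc centre.

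### Three lemmas

**Lemma 2.1.** *Let $\mathfrak a$ be $\mathfrak m$-primary. Let $W\to X$ be a log resolution of $\mathfrak m\prod\mathfrak a_j$ which is an isomorphism away from $x$, with exceptional divisors $E_i$. If $\mu=\min_i a_{E_i}(\mathfrak a)>0$, then $\operatorname{mld}(\mathfrak a)=\mu$, and $\mathcal C(\mathfrak a)$ consists of the $E_i$ attaining $\mu$.*

*In this case, for $0<\varepsilon\ll1$, the set $\mathcal C(\mathfrak a^{1+\varepsilon})$ consists of the members of $\mathcal C(\mathfrak a)$ with largest $A_X$, and $\mathcal C(\mathfrak a^{1-\varepsilon})$ consists of those with smallest $A_X$.*

*Proof.* For $G$ centred at $x$,
$$a_G(\mathfrak a)=\Big(A_W(G)-\sum_i\operatorname{ord}_GE_i\Big)+\sum_i a_{E_i}(\mathfrak a)\operatorname{ord}_GE_i .$$
The first term is nonnegative and the second is at least $\mu$. If $G$ is not one of the $E_i$, then either its centre lies on two of the $E_i$, or the first term is positive. Hence $a_G(\mathfrak a)>\mu$. The last assertion follows by comparing the finitely many linear functions $s\mapsto a_{E_i}(\mathfrak a^s)$. ∎

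**Lemma 2.2 (truncation).** *Let $E\in\mathcal C(\mathfrak a)$, and discard the factors of $\mathfrak a$ that are trivial at $x$. Put $N_j=\operatorname{ord}_E\mathfrak a_j$ and $\mathfrak b=\prod(\mathfrak a_j+\mathfrak m^{N_j})^{\lambda_j}$. Then $\operatorname{mld}(\mathfrak b)=\operatorname{mld}(\mathfrak a)$ and $E\in\mathcal C(\mathfrak b)\subset\mathcal C(\mathfrak a)$.*

*Proof.* We have $a_G(\mathfrak b)\ge a_G(\mathfrak a)$ for all $G$, with equality for $G=E$. ∎

An étale map of germs $(X,x)\to(\mathbf A^n,0)$ identifies the primary ideals at the two points. It also identifies the divisors over the two points and their log discrepancies. After truncation we may therefore assume that $X=\mathbf A^n$ and $x=0$.

Given a valuation $v$ of $\mathbf C(X)$ and weights $c_i\ge0$, the *Gauss extension* of $v$ to $X\times\mathbf A^N$ is
$$\sum_\alpha f_\alpha u^\alpha\longmapsto\min_\alpha\Big(v(f_\alpha)+\sum_i c_i\alpha_i\Big).$$

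**Lemma 2.3.** *Let $Z\to X$ be a smooth morphism of smooth varieties, and let $D$ be a reduced divisor, possibly zero, which is snc relative to $X$. Let $w$ be a divisorial valuation with a centre on $Z$. Then $v=w|_{\mathbf C(X)}$ is divisorial or trivial, and*
$$A_Z(w)\ge A_X(v)+w(D).$$
*If $Z=X\times\mathbf A^N$, $D=\{u_1\cdots u_N=0\}$ and $v$ is nontrivial, then equality holds exactly when $w$ is a Gauss extension of $v$.*

*Proof.* The first assertion is a standard consequence of Abhyankar's inequality [BHJ, Lemma 4.1]. If $v$ is trivial, the inequality says that $(Z,D)$ is lc.

Otherwise write $v=c\operatorname{ord}_F$, with $F$ a smooth divisor on a smooth birational model $X'\to X$. Shrink $X'$ so that $K_{X'/X}=k_FF$. Let $F'$ and $D'$ be the pull-backs of $F$ and $D$ to $Z'=Z\times_XX'$. Then
$$A_Z(w)-A_X(v)-w(D)=A_{Z'}(w)-w(F'+D').$$
Since $F'+D'$ is snc, the right side is nonnegative. It vanishes exactly when $w$ is monomial with respect to $F'+D'$. ∎

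## 3. Threefolds

In this section $\dim X=3$, and we may take $X$ affine. An exceptional divisor over a canonical pair is *crepant* if its log discrepancy is $1$. We recall two standard constructions.

**(a) Replacing an ideal by a boundary.** Let $\mathfrak c=\prod\mathfrak c_j^{\lambda_j}$ be $\mathfrak m$-primary with $\operatorname{mld}(\mathfrak c)=1$. Put $\Delta=\sum_j\frac{\lambda_j}{N}\sum_{i=1}^ND_{ij}$, where the $D_{ij}$ are general members of $\mathfrak c_j$ and $\lambda_j/N<1/2$. On the resolution of Lemma 2.1, the crepant pull-back of $\Delta$ is snc. Its exceptional coefficients are $1-a_{E_i}(\mathfrak c)\le0$, and its other coefficients are less than $1/2$. Hence $(X,\Delta)$ is klt and canonical, and its set of crepant divisors is exactly $\mathcal C(\mathfrak c)$.

**(b) Extracting a crepant divisor** (cf. [Co]). Let $V$ be a quasi-projective $\mathbf Q$-factorial terminal threefold. Let $(V,\Delta)$ be klt and canonical, with at least one crepant divisor. Then some crepant divisor is the exceptional divisor of a divisorial contraction to $V$.

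Indeed, extract all crepant divisors on a $\mathbf Q$-factorial terminal model [BCHM, Corollary 1.4.3], and run a $K$-MMP over $V$. By the negativity lemma and the $\mathbf Q$-factoriality of $V$, it ends with $V$. Its last step is the required contraction.

Combining (a), (b) and (F1) gives the following known statement.

**Lemma 3.1.** *If $\mathfrak c$ is $\mathfrak m$-primary and $\operatorname{mld}(\mathfrak c)=1$, then $\mathcal C(\mathfrak c)$ contains a weighted blow-up $G$ with weights $(1,p,q)$, where $\gcd(p,q)=1$. In particular, $\operatorname{ord}_G\mathfrak m=1$.*

**Proposition 3.2.** *Let $\mathfrak a$ be $\mathfrak m$-primary with $\operatorname{mld}(\mathfrak a)=1+t$, where $t>0$.*

1. *We have $\operatorname{mld}(\mathfrak a\mathfrak m^t)=1$ and*
$$\mathcal C(\mathfrak a)=\{G\in\mathcal C(\mathfrak a\mathfrak m^t):\operatorname{ord}_G\mathfrak m=1\}.$$
*This set contains a weighted blow-up with weights $(1,p,q)$, where $\gcd(p,q)=1$.*
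2. *If $A_X$ is constant on $\mathcal C(\mathfrak a)$, then $\mathcal C(\mathfrak a)$ has exactly one element.*

*Proof.* (1) By Lemma 2.1 there is $t'>0$ with $\operatorname{mld}(\mathfrak a\mathfrak m^{t'})=1$. The divisor $G$ given by Lemma 3.1 has $a_G(\mathfrak a)=1+t'$, so $t'\ge t$. For $E\in\mathcal C(\mathfrak a)$ we have $1\le1+t-t'\operatorname{ord}_E\mathfrak m$. Thus $t'=t$ and $\operatorname{ord}_E\mathfrak m=1$, and (1) follows.

(2) Let $G\in\mathcal C(\mathfrak a)$ have weights $w=(1,p,q)$ in parameters $x_1,x_2,x_3$. We may assume that these are the coordinates of $X=\mathbf A^3$. Let $Y\to X$ be the weighted blow-up. Suppose that $G'\in\mathcal C(\mathfrak a)$ is different from $G$. Its value on the $\mathbf Q$-Cartier divisor $G\subset Y$ is
$$s=\min_i\frac{\operatorname{ord}_{G'}x_i}{w_i}>0 .$$

If $s\ge1$, then
$$A_X(G')\ge\sum_i\operatorname{ord}_{G'}x_i\ge1+p+q=A_X(G').$$
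So $G'$ is monomial with weights $w$, contrary to $G'\ne G$.

Hence $0<s<1$, and $G$ is not Cartier at the centre of $G'$. This centre is therefore one of the isolated quotient points of $Y$. Call it $P$. Exchanging $p$ and $q$ if necessary, $P$ has index $q\ge2$ and corresponds to the cone $\langle e_1,e_2,w\rangle$.

Let $\Delta$ be the boundary given by (a) for $\mathfrak a\mathfrak m^t$. Its crepant pull-back to $Y$ is its strict transform $\Delta_Y$. The pair $(Y,\Delta_Y)$ is klt and canonical, and $G'$ is crepant for it. Remove the finitely many crepant centres that do not contain $P$, and apply (b) and (F2). We obtain $F\in\mathcal C(\mathfrak a\mathfrak m^t)$ with centre $P$ and $A_Y(F)=1+1/q$.

Let $c_1,c_2,c_3\in\frac1q\mathbf Z_{>0}$ be the values of $\operatorname{ord}_F$ on the three toric divisors through $P$. The number $A_Y(F)-\sum c_i$ is the log discrepancy of $F$ for the toric boundary, so it is a nonnegative integer. It is at most $1-2/q$, so it is zero. Thus $F$ is toric, $\sum c_i=1+1/q$, and every $c_i<1$. The weight vector of $F$ is the integral vector
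$$c_1e_1+c_2e_2+c_3w=(c_1+c_3,\ c_2+c_3p,\ c_3q).$$
Its first entry is $1$, its second is at most $p$, and its third is less than $q$. By (1), $F\in\mathcal C(\mathfrak a)$. But $A_X(F)<A_X(G)$, a contradiction. ∎

## 4. General threefold sections

Let $X=\mathbf A^n$ with $n\ge3$, put $r=n-3$, and let $\mathfrak a$ be $\mathfrak m$-primary. Let $z_1,\dots,z_r$ be general linear forms, and let $L=\{z_1=\dots=z_r=0\}$. A subscript $L$ denotes restriction to $L$.

**Lemma 4.1.** *There is a log resolution $W_L\to L$ as in Lemma 2.1 with the following property. For each exceptional divisor $G\subset W_L$ with $\operatorname{ord}_G\mathfrak m_L=1$, there is a divisor $E$ over $0\in X$ with*
$$\operatorname{ord}_E\mathfrak a=\operatorname{ord}_G\mathfrak a_L,\qquad A_X(E)\le A_L(G)+r .$$

*Proof.* Let $U=\{(y,L):y\in L\}$ be the tautological bundle over the Grassmannian $\mathrm{Gr}(3,n)$. Under $U\to X$, the ideal $\mathfrak m$ pulls back to the ideal of the zero section. Take a log resolution $W\to U$ of $\mathfrak m\prod\mathfrak a_j\cdot\mathcal O_U$ which is an isomorphism away from the zero section.

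By generic smoothness, the general fibre $W_L$ is a log resolution as required. Each exceptional divisor $G\subset W_L$ is a component of the transverse intersection of $W_L$ with an exceptional divisor $\mathcal G\subset W$. The divisors $G$ and $\mathcal G$ have the same orders on $\mathfrak m$ and on each $\mathfrak a_j$, and $A_U(\mathcal G)=A_L(G)$.

Suppose that $\operatorname{ord}_G\mathfrak m_L=1$. The restriction of $\operatorname{ord}_{\mathcal G}$ to $\mathbf C(X)$ takes the value $1$ on $\mathfrak m$. So it equals $\operatorname{ord}_E$ for a divisor $E$ over $0$, and $\operatorname{ord}_E\mathfrak a=\operatorname{ord}_G\mathfrak a_L$.

Let $U'$ be the blow-up of the zero section, and let $X'=\mathrm{Bl}_0X$. The variety $U'$ parametrizes triples $y\in\ell\subset L$, where $\ell$ is a line through $0$. So $U'\to X'$ is a $\mathrm{Gr}(2,n-1)$-bundle, and Lemma 2.3 gives
$$A_L(G)-2=A_{U'}(\mathcal G)\ge A_{X'}(E)=A_X(E)-(n-1).\qquad∎$$

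**Proposition 4.2.** *Suppose that $\operatorname{mld}(\mathfrak a)=n-2+t$ with $t\ge0$. Put $\mathfrak c=\mathfrak a\mathfrak m^t$.*

1. *We have $\operatorname{mld}(\mathfrak a_L)=1+t$ and $\operatorname{mld}(\mathfrak c_L)=1$.*
2. *For each $G\in\mathcal C(\mathfrak a_L)$ with $\operatorname{ord}_G\mathfrak m_L=1$, there is $E\in\mathcal C(\mathfrak a)$ with $A_X(E)=A_L(G)+r$.*
3. *Every divisorial valuation $v$ centred at $0\in X$ satisfies*
$$A_X(v)-\sum_{i=1}^r v(z_i)-v(\mathfrak c)\ge1. \tag{4.1}$$
4. *For every $E\in\mathcal C(\mathfrak a)$, the algebra $\bigoplus_{m\ge0} I_m(E)$ is finitely generated. If $t>0$, then $\operatorname{ord}_E\mathfrak m=1$ and $\operatorname{ord}_Ez_i=1$ for $i\le r$.*

*Proof.* (1) Put $\mu=\operatorname{mld}(\mathfrak a_L)$. Applying (F3) $r$ times gives
$$\mu=\operatorname{mld}\big((z_1\cdots z_r)\mathfrak a\big)\le\operatorname{mld}(\mathfrak a)-r=1+t .$$
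By Lemma 4.1, every exceptional $G\subset W_L$ with $\operatorname{ord}_G\mathfrak m_L=1$ satisfies
$$a_G(\mathfrak a_L)\ge\operatorname{mld}(\mathfrak a)-r=1+t. \tag{4.2}$$

Suppose that $\mu<1$. By Lemma 2.1 there is $\theta\in(0,1)$ with $\operatorname{mld}(\mathfrak a_L^\theta)=1$. Lemma 3.1 gives $G\in\mathcal C(\mathfrak a_L^\theta)$ with $\operatorname{ord}_G\mathfrak m_L=1$. This divisor lies on $W_L$ by Lemma 2.1, and $a_G(\mathfrak a_L)<1$. This contradicts (4.2).

So $\mu\ge1$. By Lemma 3.1 or Proposition 3.2(1), $\mu$ is computed by some $G$ with $\operatorname{ord}_G\mathfrak m_L=1$. Again $G$ lies on $W_L$, so (4.2) gives $\mu=1+t$. The equality $\operatorname{mld}(\mathfrak c_L)=1$ is clear if $t=0$, and follows from Proposition 3.2(1) if $t>0$.

(2) The divisor $E$ of Lemma 4.1 satisfies $a_E(\mathfrak a)\le1+t+r=\operatorname{mld}(\mathfrak a)$. So equality holds here and in Lemma 4.1.

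(3) This follows from (1) and (F3).

(4) For $v=\operatorname{ord}_E$, inequality (4.1) reads
$$\sum_{i=1}^r\operatorname{ord}_Ez_i+t\operatorname{ord}_E\mathfrak m\le r+t .$$
This gives the assertion on orders. By (4.1) we also have $\operatorname{mld}(\mathfrak a\mathfrak m^{r+t})\ge1$, while $a_E(\mathfrak a\mathfrak m^{r+t})\le1$. Thus, for small $\varepsilon>0$, the pair $(X,\mathfrak a\mathfrak m^{r+t+\varepsilon})$ is klt, and $E$ has log discrepancy less than $1$ for it. Apply (F4). ∎

## 5. Proof of Theorem A

For $n=2$ the first assertion is [K17, Theorem 1]. Let $n\ge3$, let $E\in\mathcal C(\mathfrak a)$, and put $A=A_X(E)$ and $r=n-3$.

### Step 1. Perturbation

Truncate $\mathfrak a$ as in Lemma 2.2, and assume that $X=\mathbf A^n$. By Proposition 4.2(4), every $E'\in\mathcal C(\mathfrak a)$ has $\operatorname{ord}_{E'}\mathfrak m=1$. Since now $\mathfrak m^{N_j}\subset\mathfrak a_j$, we get
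$$\operatorname{ord}_{E'}\mathfrak a_j\le N_j=\operatorname{ord}_E\mathfrak a_j .$$
Hence $A_X(E')\le A$.

Replace $\mathfrak a$ by $\mathfrak a^{1+\varepsilon}$ for small $\varepsilon>0$. By Lemma 2.1, we still have $E\in\mathcal C(\mathfrak a)$ and $\operatorname{mld}(\mathfrak a)=n-2+t$ with $t>0$. Moreover, $A_X$ is now constant on $\mathcal C(\mathfrak a)$.

Let $L$ be general. By Propositions 3.2(1) and 4.2(1),(2), the function $A_L$ is constant on $\mathcal C(\mathfrak a_L)$. Proposition 3.2 therefore gives
$$\mathcal C(\mathfrak a_L)=\{G\}, \tag{5.1}$$
where $G$ is a weighted blow-up with weights $(1,p,q)$ and $\gcd(p,q)=1$.

Put $\mathfrak c=\mathfrak a\mathfrak m^t$. Then
$$\operatorname{ord}_E\mathfrak c=A-r-1. \tag{5.2}$$

### Step 2. The degeneration defined by $E$

Write $I_m=I_m(E)\subset\mathbf C[X]$ for $m\in\mathbf Z$, and set
$$\mathcal R=\bigoplus_{m\in\mathbf Z}I_m\tau^{-m}\subset\mathbf C[X][\tau^{\pm1}],\qquad\mathcal X=\operatorname{Spec}\mathcal R .$$
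The algebra $\mathcal R$ is finitely generated by Proposition 4.2(4). Let $w_0$ be the Gauss extension of $\operatorname{ord}_E$ with $w_0(\tau)=1$. Then $\mathcal R$ is the intersection of $\mathbf C[X][\tau^{\pm1}]$ with the valuation ring of $w_0$, so $\mathcal X$ is normal.

The birational morphism $\mathcal X\to X\times\mathbf A^1$ is an isomorphism over $\tau\ne0$. The fibre over $\tau=0$ is
$$\mathcal X_0=\operatorname{Spec}\operatorname{gr}_E,\qquad \operatorname{gr}_E=\bigoplus_{m\ge0}I_m/I_{m+1}.$$
It is an integral Cartier divisor of dimension $n$, and its valuation is $w_0$.

For linear coordinates $z_1,\dots,z_n$, put $h_i=z_i/\tau\in\mathcal R$. The set
$$B=\mathcal X_0\cap\{h_1=\dots=h_n=0\}$$
does not depend on the coordinates. Choose $z_1,\dots,z_r$ general. Then Proposition 4.2 and (5.1) hold for $L=\{z_1=\dots=z_r=0\}$. By Bertini's theorem,
$$\text{the scheme }\mathcal X_0\cap\{h_1=\dots=h_r=0\}\text{ is reduced away from }B. \tag{5.3}$$

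By Lemma 2.3, $A_{X\times\mathbf A^1}(w_0)=A+1$. Hence the form
$$\omega=\tau^{-A}\,dz_1\wedge\dots\wedge dz_n\wedge d\tau$$
has neither zeros nor poles in codimension one, and it trivializes $K_{\mathcal X}$.

### Step 3. The scheme $\mathcal L=\{h_1=\dots=h_r=0\}\subset\mathcal X$ is a normal variety

Let $w$ be a divisorial valuation with centre contained in $\mathcal X_0$. Put $e=w(\tau)>0$ and $v=w|_{\mathbf C(X)}$. Since $w\ge0$ on $\mathcal R$, we have $v\ge e\operatorname{ord}_E$ on $\mathbf C[X]$. In particular, $v$ is centred at $0$. Using in turn the form $\omega$, Lemma 2.3, (5.2) and (4.1), we obtain
$$\begin{aligned}
A_{\mathcal X}(w)-\sum_{i\le r}w(h_i)&=A_{X\times\mathbf A^1}(w)-\sum_{i\le r}v(z_i)-(A-r)e\\
&\ge A_X(v)-\sum_{i\le r}v(z_i)-(A-r-1)e\\
&\ge A_X(v)-\sum_{i\le r}v(z_i)-v(\mathfrak c)\ \ge\ 1 .
\end{aligned}$$

For $i\le r$ we have $w_0(h_i)=0$, so $D_i=\operatorname{div}(h_i)$ is a prime divisor. The pair $(\mathcal X,\sum_{i\le r}D_i)$ is snc outside $\mathcal X_0$. By the inequality above it is dlt, and none of its lc centres lies in $\mathcal X_0$.

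By (F5), $\mathcal L_{\rm red}$ is the closure of $L\times(\mathbf A^1\setminus0)$, and it is normal. Also $\mathcal X$ is Cohen–Macaulay, so the complete intersection $\mathcal L$ is Cohen–Macaulay. It is generically reduced, and hence reduced. (If $r=0$, then simply $\mathcal L=\mathcal X$.)

### Step 4. The central fibre of $\mathcal L$

The fibre $\mathcal L_0=\mathcal L\cap\mathcal X_0$ is nonempty, because it contains the vertex of the cone $\mathcal X_0$. Let $P$ be one of its irreducible components. It is a prime divisor on $\mathcal L$. Put
$$w=\operatorname{ord}_P,\qquad e=w(\tau),\qquad v=w|_{\mathbf C(L)} .$$
As before,
$$v(f|_L)\ge e\operatorname{ord}_Ef\qquad\text{for all }f\in\mathbf C[X]. \tag{5.4}$$

At the generic point of $P$, the variety $\mathcal L$ is regular and is cut out by the regular sequence $h_1,\dots,h_r$. So $\mathcal X$ is regular there too. By adjunction, the residue of $\omega/(h_1\cdots h_r)$ generates the canonical sheaf of $\mathcal L$ at this point. Up to sign, this residue is
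$$\tau^{r-A}\,dz_{r+1}\wedge\dots\wedge dz_n\wedge d\tau .$$
Therefore $A_{L\times\mathbf A^1}(w)=1+(A-r)e$.

Now Lemma 2.3, (5.2), (5.4) and $\operatorname{mld}(\mathfrak c_L)=1$ give
$$A_L(v)\le A_{L\times\mathbf A^1}(w)-e=1+e\operatorname{ord}_E\mathfrak c\le1+v(\mathfrak c_L)\le A_L(v). \tag{5.5}$$
So equality holds throughout.

The factor $\mathfrak m$ occurs in $\mathfrak c$ with exponent $t>0$. Equality in the middle inequality therefore forces $v(\mathfrak m_L)=e$. Thus one of $h_1,\dots,h_n$ is a unit at the generic point of $P$, which means that $P\not\subset B$. By (5.3), $e=1$.

It follows that $v(\mathfrak m_L)=1$ and $a_v(\mathfrak a_L)=1+t$. By (5.1), $v=\operatorname{ord}_G$. By Lemma 2.3 and equality in the first inequality of (5.5), $w$ is the Gauss extension of $\operatorname{ord}_G$ with $w(\tau)=1$. In particular, $P$ is the only component of $\mathcal L_0$.

Since $\mathcal L$ is normal and affine,
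$$\mathbf C[\mathcal L]=\{g\in\mathbf C[L][\tau^{\pm1}]:w(g)\ge0\}=\bigoplus_{m\in\mathbf Z}I_m(G)\tau^{-m}.$$
Reducing modulo $\tau$ gives an isomorphism of graded rings
$$\operatorname{gr}_E/(h_1,\dots,h_r)\cong\operatorname{gr}_G .$$
The right side is a polynomial ring with generators of degrees $1,p,q$.

### Step 5. Conclusion

By the graded Nakayama lemma, $\operatorname{gr}_E$ is generated by $n$ homogeneous elements of degrees $(w_1,\dots,w_n)=(1,\dots,1,p,q)$. They are algebraically independent, because $\dim\operatorname{gr}_E=n$. Lift them to $x_1,\dots,x_n\in\mathfrak m$.

For every $N$, each element of $\mathbf C[X]$ is congruent modulo $I_N$ to a polynomial in the $x_i$. By finite generation, $I_N\subset\mathfrak m^2$ for large $N$. So the $x_i$ form a regular system of parameters.

By algebraic independence, $\operatorname{ord}_E$ agrees with the monomial valuation of weights $w_i$ on polynomials in the $x_i$. By $\mathfrak m$-adic approximation, the two valuations agree on $\mathcal O_{X,0}$. This proves the first assertion.

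Now let $n\ge2$, put $M=\prod w_i$, and let $\mathfrak b$ be the $\mathfrak m$-primary ideal generated at $x$ by the elements $x_i^{M/w_i}$. Every $F$ centred at $x$ satisfies
$$A_X(F)\ge\sum_i\operatorname{ord}_Fx_i\ge\frac{\sum w_i}{M}\operatorname{ord}_F\mathfrak b .$$
Equality holds throughout exactly when $F$ is monomial with weights proportional to $(w_i)$, that is, when $F=E$. So $E$ is the unique divisor computing $\operatorname{lct}(\mathfrak b)$.

For the converse, we may assume that $X=\mathbf A^2\times\mathbf A^{n-2}$. Apply the preceding paragraph to the $(p,q)$-weighted blow-up $F$ of $\mathbf A^2$. By Lemma 2.1, for $\lambda$ slightly less than $\operatorname{lct}(\mathfrak b)$, the divisor $F$ computes $t=\operatorname{mld}_0(\mathbf A^2,\mathfrak b^\lambda)>0$. By Lemma 2.3, the pull-back of $\mathfrak b^\lambda$ to $X$ has mld $n-2+t$. It is computed by the Gauss extension of $\operatorname{ord}_F$ with weights $1,\dots,1$. ∎

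## 6. Proof of Theorem B

(1) Let $E\in\mathcal C(\mathfrak a)$ have smallest $A_X$. It keeps this property after the truncation of Lemma 2.2. By Lemma 2.1, $E$ then computes $\operatorname{mld}(\mathfrak a^{1-\varepsilon})$, which is greater than $n-2$. Apply Theorem A.

(2) We use [K23, Theorems 1.1 and 1.4]. On smooth threefolds with exponents in $\Lambda$, the set of mlds satisfies the ACC. Moreover, each mld is computed by a divisor $G$ with $k_G+1\le l$, where $l$ depends only on $\Lambda$.

Truncate $\mathfrak a$, which introduces no new exponents. By Proposition 4.2(1),
$$\operatorname{mld}(\mathfrak a)-n=\operatorname{mld}(\mathfrak a_L)-3 .$$
This proves the ACC. Next choose $G\in\mathcal C(\mathfrak a_L)$ with smallest $A_L$. Then $A_L(G)\le l$, and $\operatorname{ord}_G\mathfrak m_L=1$ by (1). By Proposition 4.2(2) and Lemma 2.2, the original mld is computed by a divisor with $A_X\le l+n-3$. The divisors in (1) have $A_X=n-2+p+q$, so $p+q\le l-1$.

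(3) This follows from Lemma 2.2 and Proposition 4.2(4). ∎

**Remark 6.1.** If $0\le\operatorname{mld}(\mathfrak a)<1$, finite generation follows from (F4), applied to $\mathfrak a^{1-\varepsilon}$ after truncation. Together with (3), this covers all divisors computing an mld at a point of a smooth threefold.

## 7. Proof of Theorem C

Use coordinates $x,y,z,u_1,\dots,u_{n-3}$, and put $f=x^2+y^3$. Let $F$ be the exceptional curve of the weighted blow-up $Y\to\mathbf A^2_{x,y}$ with weights $(3,2)$. Let $Q$ be the smooth point of $Y$ at which $F$ meets the strict transform of $\{f=0\}$. Let $F'$ be the exceptional curve of the blow-up of $Q$; this is the divisor $E_4$ of [Bl, Example 7.2]. We have
$$A_{\mathbf A^2}(F)=5,\qquad A_{\mathbf A^2}(F')=6,$$
and $\operatorname{ord}_{F'}$ takes the values $3,2,7$ on $x,y,f$.

Define $\operatorname{ord}_E$ to be the Gauss extension of $\operatorname{ord}_{F'}$ with weight $2$ on $z$ and weight $1$ on each $u_i$. Then $A_X(E)=n+5$.

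**The divisor $E$ computes no lct.** If $\operatorname{ord}_Fg=d$, then $f$ divides the weighted initial form of $g$ at most $d/6$ times. So the strict transform of $\{g=0\}$ has multiplicity at most $d/6$ at $Q$. Hence $\operatorname{ord}_{F'}g\le\frac76\operatorname{ord}_Fg$.

Let $w$ be the Gauss extension of $\frac76\operatorname{ord}_F$ with the same weights on $z$ and the $u_i$. It is a rational multiple of a divisorial valuation. We have $w\ge\operatorname{ord}_E$ on regular functions, and $A_X(w)=A_X(E)-\frac16$. Every nonzero ideal $\mathfrak d\subset\mathfrak m$ therefore satisfies
$$\operatorname{lct}(\mathfrak d)\le\frac{A_X(w)}{w(\mathfrak d)}<\frac{A_X(E)}{\operatorname{ord}_E\mathfrak d}.$$

**The divisor $E$ computes an mld.** Put
$$\mathfrak a_s=(f^2,y^7,z^7)^{s/2},\qquad1\le s<\tfrac{94}{91}.$$
Then $a_E(\mathfrak a_s)=n+5-7s$, which ranges over $(n-2-\frac3{13},\,n-2]$.

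Let $G$ be any divisor over $0$, and let $v$ be the restriction of $\operatorname{ord}_G$ to $\mathbf C(x,y)$. Set
$$\mu=\min\{v(f),\tfrac72v(y),\tfrac72\operatorname{ord}_Gz\},\qquad\alpha=A_{\mathbf A^2}(v)+\operatorname{ord}_Gz .$$
Lemma 2.3 gives $a_G(\mathfrak a_s)\ge n-3+\alpha-s\mu$. Since $\operatorname{lct}(f)=5/6$, integrality gives
$$A_{\mathbf A^2}(v)\ge\big\lceil\tfrac56\lceil\mu\rceil\big\rceil,\qquad\operatorname{ord}_Gz\ge\big\lceil\tfrac27\mu\big\rceil. \tag{7.1}$$

If $\mu\le5$, these two bounds are at least $\lceil\mu\rceil$ and $1$. If $5<\mu\le7$, they are $\lceil\mu\rceil-1$ and $2$. So for $\mu\le7$ we have $\alpha\ge\mu+1$, and
$$\alpha-s\mu\ge1-(s-1)\mu\ge8-7s .$$
If $\mu>7$, then (7.1) gives $\alpha\ge10$ and $\alpha\ge\frac{47}{42}\mu$. Since $s<94/91$,
$$\alpha-s\mu\ge10\big(1-\tfrac{42}{47}s\big)>8-7s .$$
Thus $E\in\mathcal C(\mathfrak a_s)$.

**Uniqueness for $s>1$.** Let $G\in\mathcal C(\mathfrak a_s)$. The estimates above force $\mu=7$ and $\alpha=8$, so $\operatorname{ord}_Gz=2$ and $A_{\mathbf A^2}(v)=6$. They also force $\operatorname{ord}_Gu_i=1$ and equality in Lemma 2.3. So $\operatorname{ord}_G$ is a Gauss extension of $v$, and it remains to identify $v$.

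We have $v(y)\ge2$ and $v(f)\ge7$, so $v(x)\ge3$. Also $v(x)+v(y)\le6$. The values $(4,2)$ and $(3,3)$ for $(v(x),v(y))$ would give $v(f)=6$. Hence $(v(x),v(y))=(3,2)$.

Since $v(f)>6$, the centre of $v$ on $Y$ is $Q$. Moreover $v(F)=1$, so $A_Y(v)=6-4=2$. Thus $v=\operatorname{ord}_{F'}$ and $G=E$. ∎

## 8. Proof of Theorem D

We start from a divisor over $\mathbf A^4$ of the kind constructed by Küronya [Kü], using Cutkosky's idea of a curve on a quartic surface with an irrational nef threshold. Blum observed that Küronya's divisor computes no mld. We show that, for a suitable curve, adding six variables produces a divisor that does.

### A space curve

Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface [Mo, Corollary 2.9]. Choose such a surface $S$ with
$$\operatorname{Pic}S=\mathbf Zh\oplus\mathbf Zh',\qquad h^2=h'^2=4,\qquad h\cdot h'=6,$$
and with $h$ in the positive cone. No nonzero class has square $0$ or $\pm2$. So the ample cone is the positive cone, and every ample class is very ample [SD].

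Embed $S$ by $h$ as a quartic $\{g=0\}\subset\mathbf P^3$. The class $5h-h'$ has degree $14$ and square $44$, so it contains a smooth irreducible curve $C$. We have $(\sigma h-C)^2=4(\sigma^2-7\sigma+11)$. Hence $\sigma h-C$ is nef exactly when
$$\sigma\ge\sigma_0:=\frac{7+\sqrt5}{2}.$$
Note that $4<\sigma_0<14/3$.

Let $M=\mathrm{Bl}_C\mathbf P^3$, with hyperplane class $H$ and exceptional divisor $D$. The strict transform $\widetilde S\cong S$ has class $4H-D$. The class $\sigma H-D=(\sigma-4)H+\widetilde S$ restricts to $\sigma h-C$ on $\widetilde S$. It follows that $\sigma H-D$ is nef exactly when $\sigma\ge\sigma_0$. Since $M$ has Picard number two, this class is ample for $\sigma>\sigma_0$.

Regard $C$ as a curve in the exceptional divisor $\mathbf P^3$ of $Y=\mathrm{Bl}_0\mathbf A^4$. Let $E_0$ be the exceptional divisor of the blow-up of $Y$ along $C$. Then $A_{\mathbf A^4}(E_0)=6$. A form of degree $d$ with multiplicity $\mu$ along $C$ has order $d+\mu$ along $E_0$.

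Let $\operatorname{ord}_E$ be the Gauss extension of $\operatorname{ord}_{E_0}$ to $X=\mathbf A^4\times\mathbf A^{n-4}$ with all weights equal to $1$.

### Failure of finite generation

Setting the last $n-4$ coordinates to zero maps $I_m(E)$ onto $I_m(E_0)$. So it suffices to treat $E_0$, whose ideals are homogeneous.

Suppose that $\bigoplus I_m(E_0)$ is finitely generated. Then there are finitely many forms $g_i$, of degrees $d_i>0$ and multiplicities $\mu_i$ along $C$, with the following property. Every form of degree $d$ and multiplicity at least $\mu$ is a linear combination of monomials $\prod g_i^{c_i}$ with
$$\sum c_id_i=d,\qquad\sum c_i\mu_i\ge\mu .$$
Let $\Gamma_i\sim d_iH-\mu_iD$ be the strict transform of $\{g_i=0\}$. Since $\sigma_0$ is irrational, there is a rational $\sigma>\sigma_0$ such that no ratio $d_i/\mu_i$ lies in $[\sigma_0,\sigma]$.

Fix $b\in M$. Since $\sigma H-D$ is ample, for suitable $\mu$ one of the monomials above, with $d=\sigma\mu$, gives a section of $\mu(\sigma H-D)$ that does not vanish at $b$. One of its factors satisfies $d_i\le\sigma\mu_i$. For this factor, $d_i/\mu_i<\sigma_0$ and $b\notin\Gamma_i$.

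Thus the divisors $\Gamma_i$ with $d_i/\mu_i<\sigma_0$ have no common point, and every curve in $M$ has nonnegative intersection with one of them. If $\sigma'<\sigma_0$ is the largest of their ratios, then $\sigma'H-D$ is nef. This is a contradiction.

### The pair

First let $n=10$. Choose a rational $s\in(\sigma_0,14/3)$, and put $\delta=5-s>1/3$. Choose $\ell>0$ such that $\ell(sH-D)$ is integral and base point free. Let $V$ be its space of sections, viewed as forms of degree $\ell s$ in the first four variables. Set
$$\mathfrak a=\big((g)+\mathfrak m^5\big)\cdot\big((V)+\mathfrak m^{\ell(s+1)}\big)^{1/\ell}.$$
Then $A_X(E)=12$ and $\operatorname{ord}_E\mathfrak a=6+s$, so $a_E(\mathfrak a)=1+\delta$.

Let $G$ be any divisor over $0\in\mathbf A^{10}$. Let $v$ and $\bar v$ be the restrictions of $\operatorname{ord}_G$ to $\mathbf C(\mathbf A^4)$ and $\mathbf C(\mathbf P^3)$. Put
$$k=\operatorname{ord}_G\mathfrak m,\qquad j=v(\mathfrak m_{\mathbf A^4,0})\ge k,\qquad\alpha=\bar v(S),\qquad\beta=\bar v(\mathcal I_C).$$
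Since $C\subset S$ are both smooth, $A_{\mathbf P^3}(\bar v)\ge\alpha+\beta$. Apply Lemma 2.3 to $X\to\mathbf A^4$, and to the line bundle $Y\to\mathbf P^3$ with its zero section. This gives
$$A_X(G)\ge6k+A_{\mathbf A^4}(v)\ge6k+4j+\alpha+\beta .$$
By base point freeness, $v(V)=\ell(sj+\beta)$. So
$$\operatorname{ord}_G\mathfrak a=\min\{4j+\alpha,\,5k\}+\min\{sj+\beta,\,(s+1)k\}.$$
Subtracting, we get
$$a_G(\mathfrak a)\ge\delta k+\max\{0,\,4j+\alpha-5k\}+\max\{(s+1)k-sj,\,\beta\}.$$

There are three cases.

* If $k\ge4$, the right side is at least $4\delta>1+\delta$.
* If $k\le3$ and $j>k$, it is at least $\delta k+4-k>1+\delta$.
* If $j=k$, it is at least $(1+\delta)k$.

Therefore $\operatorname{mld}(\mathfrak a)=1+\delta$, and every $G\in\mathcal C(\mathfrak a)$ has $j=k=1$. For such $G$ we have $\operatorname{ord}_G\mathfrak a\le6+s$, so $A_X(G)\le12$.

Suppose that $G\in\mathcal C(\mathfrak a)$ and $A_X(G)=12$. Then $\beta\ge1$, so the centre of $v$ on $Y$ lies in the smooth curve $C$, which has codimension three. Hence $A_Y(v)\ge3$, with equality only for $v=\operatorname{ord}_{E_0}$. On the other hand,
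$$12\ge6+A_{\mathbf A^4}(v)=9+A_Y(v).$$
So $v=\operatorname{ord}_{E_0}$, and the equality case of Lemma 2.3 gives $G=E$.

By Lemma 2.1, $\mathcal C(\mathfrak a^{1+\varepsilon})=\{E\}$ for small rational $\varepsilon>0$, and the mld is positive. All exponents are rational, so we may replace $\mathfrak a^{1+\varepsilon}$ by a power $\mathfrak b^\lambda$ of a single ideal.

For $n>10$, pull this pair back to $\mathbf A^{10}\times\mathbf A^{n-10}$. By Lemma 2.3, its only computing divisor is the Gauss extension with weights $1$, which is $E$. ∎
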